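\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notations}

\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Bran}{Bran}
\DeclareMathOperator{\ord}{ord}

\title{Universal curves and the Lang map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bogomolov and
Tschinkel that hyperelliptic curves over $\overline{\F}_p$, $p$ odd,
are universal.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{1}
\section*{Introduction}

Fix an odd prime $p$ and put $k=\overline{\F}_p$. Following Bogomolov
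and Tschinkel \cite{BT}, we say that a curve $C$ over $k$ is
{\em universal} when each curve over $k$ is the image of some finite
\'etale cover of $C$. To find such curves one moves the branch points
of a function into a fixed finite set. The prototype over $k$ is

\begin{thm}[Sa\"{\i}di {\cite[Th\'eor\`eme 5.6]{Sa}}]
\label{thm:tame}
On every smooth projective curve over $k$ there is a tamely ramified
function whose branch points lie in $\{0,1,\infty\}$.
\end{thm}

One takes a function $t$ with ramification indices at most $2$, chooses
$q$ so that its branch points lie in $\PP^1(\F_q)$, and passes to
$t^{q-1}$. The resulting indices depend on the curve. In 2002 Bogomolov
and Tschinkel used an elliptic curve to keep the indices bounded, and
obtained the following result, stated by them for $p\ge 5$.

\begin{thm}[{\cite[Theorem 1.7]{BT}}]
\label{thm:main}
Suppose that $C$ is a hyperelliptic curve over $k$ of genus at least
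$2$. Then every projective curve $C'$ over $k$ is the image, under a
morphism, of a finite \'etale cover of $C$.
\end{thm}

Our aim is to prove Theorem~\ref{thm:main} in the manner of
Theorem~\ref{thm:tame}. Up to inversion, $z\mapsto z^{q-1}$ is the Lang
map $1-F$ of the multiplicative group \cite{L}, where $F$ is Frobenius.
The Lang map of an elliptic curve also sends all $\F_q$-points to one
point, and it ramifies nowhere. Using it instead gives

\begin{prop}
\label{prop:five}
Let $B\subset\PP^1(k)$ be any set of five points. Every smooth
projective curve over $k$ has a cover of degree at most $2$ carrying a
function whose branch points lie in $B$ and whose ramification indices
are at most $2$.
\end{prop}

Theorem~\ref{thm:main} follows by taking for $B$ five branch points of
the hyperelliptic map. Section~\ref{sect:main} contains the whole proof.
Beyond the basic theory of curves, it uses only the Riemann--Roch
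theorem and the invariant differential of an elliptic curve.
Section~\ref{sect:three} is a complement: the same map shows that the
indices in Theorem~\ref{thm:tame} can be taken to divide $4$.

\begin{rem}
The plan of collecting simple branch points on an elliptic curve and
then cancelling the ramification belongs to \cite{BT}, and we obtain
covers of the same kind. Their proof is the simplest earlier one known
to us. We dispense with three of its ingredients.
\begin{enumerate}
\item
{\em Torsion and group schemes.} In \cite{BT} the branch points are
killed as torsion points. Multiplication by $m$ is inseparable when
$p\mid m$, so one needs, for suitable $m$, an \'etale map from the
elliptic curve $E$ to itself whose kernel is the maximal \'etale
subgroup of $E[m]$. Its existence is asserted there without proof.
Here this step reduces to $dF=0$.
\item
{\em The auxiliary cover of $C$.} In \cite[Corollaries 2.4, 2.5]{BT}
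one proves a criterion for universality and then constructs an
\'etale double cover of $C$ satisfying it. Neither is needed here:
$C$ enters only in the final pull-back.
\item
{\em General position.} We need no generic map in the sense of
\cite[Remark 2.2]{BT}, no disjointness of branch loci and no
irreducibility of fiber products. A pencil without triple points
is enough, and we prove that one exists.
\end{enumerate}
\end{rem}

\begin{rem}
Our two lemmas are classical. The first is a weak form of
\cite[Proposition 8.1]{F}, proved by the usual dimension count; the
second is the quadratic case of Abhyankar's lemma. Placing the origin
above a fifth point amounts to the translation used by Bogomolov and
Qian in \cite[Proposition 6]{BQ}. Poonen \cite{P} showed that many other
curves have an \'etale cover dominating a hyperelliptic curve.
Buonerba \cite{Bu} has recently proved the analogue of
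Theorem~\ref{thm:main} over $\overline{\Q}$, by a much longer argument
which removes branch points one at a time.
\end{rem}

\section{Main construction}
\label{sect:main}

\begin{nota}
Except for $C'$, all curves are smooth, projective and irreducible over
$k$. A {\em map} of curves is a nonconstant morphism; it is finite and
surjective. For a map $\alpha$, we write $e_x(\alpha)$ for the order at
$x$ of the pull-back of a uniformizer at $\alpha(x)$, and
$\Bran(\alpha)$ for the set of values $\alpha(x)$ with $e_x(\alpha)>1$.
Thus $\alpha$ is \'etale exactly when $\Bran(\alpha)$ is empty.

Call $\alpha$ {\em simple} if $e_x(\alpha)\le 2$ for all $x$. The
indices of an inseparable map are divisible by $p\ge 3$. Hence a simple
map is separable and has finitely many branch points.
\end{nota}

\begin{lemm}
\label{lemm:pencil}
Every curve $X$ has a simple map $t\colon X\to\PP^1$.
\end{lemm}

\begin{proof}
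Let $g$ be the genus of $X$ and $D$ a divisor of degree $2g+3$. By
Riemann--Roch, $\dim|D|=g+3$ and $\dim|D-3x|=g$ for every $x\in X$.
So the pairs $(x,D')$ with $D'\ge 3x$ form a closed subset of
$X\times|D|$ of dimension $g+1$. Its image in the projective space $|D|$
has codimension at least $2$, and therefore misses some line. Let
$s_0,s_1\in H^0(X,\mathcal O(D))$ span this line, and put $t=s_1/s_0$.
Then $e_x(t)\le\ord_x(s_1-t(x)s_0)\le 2$ if $t(x)\ne\infty$, and
$e_x(t)\le\ord_x(s_0)\le 2$ otherwise.
\end{proof}

\begin{lemm}
\label{lemm:lift}
Let $t\colon X\to\PP^1$ be simple and let $\pi\colon Z\to\PP^1$ have
degree $2$. Then there are a map $Y\to X$ of degree at most $2$ and a
simple map $\alpha\colon Y\to Z$ with
$$
\pi(\Bran(\alpha))\subseteq\Bran(t)\setminus\Bran(\pi).
$$
\end{lemm}

\begin{proof}
Let $k(Y)$ be a compositum of $k(X)$ and $k(Z)$ over $k(\PP^1)$. Take
$y\in Y$, with images $x\in X$, $z\in Z$ and $b\in\PP^1$, and let $s$ be
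a uniformizer at $b$. The completion of $k(Y)$ at $y$ is generated by
the completions at $x$ and at $z$. These have degrees
$e_x(t)\le 2$ and $e_z(\pi)\le 2$ over $k((s))$. Since $p$ is odd, all
units of $k[[s]]$ are squares, and $k((\sqrt{s}))$ is the only quadratic
extension of $k((s))$. Hence one of the two completions contains the
other. It follows that $e_y(\alpha)=1$, unless $e_x(t)=2$ and
$e_z(\pi)=1$. In that case $e_y(\alpha)=2$ and $b\in\Bran(t)$, while
$b\notin\Bran(\pi)$ because $\pi$ has degree $2$.
\end{proof}

We use Lemma~\ref{lemm:lift} twice, once for each square of the diagram
$$
\xymatrix@C=4.5pc{
X\ar[d]_{t} & Y\ar[l]\ar[d]^{\alpha} & \tilde C\ar[l]\ar[dd]\\
\PP^1 & E\ar[l]^{\pi}\ar[d]^{\pi\circ(1-F)} & \\
 & \PP^1 & C\ar[l]^{\sigma}
}
$$

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $X$ be the given curve and $B=\{b_1,\dots,b_5\}$. Let
$\pi\colon E\to\PP^1$ be the double cover branched at $b_1,\dots,b_4$.
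It has genus $1$, and we take as its origin a point $O$ above $b_5$.
Lemmas~\ref{lemm:pencil} and~\ref{lemm:lift} give a map $Y\to X$ of
degree at most $2$ and a simple map $\alpha\colon Y\to E$.

Fix a model of $(E,O)$ over a finite field $\F_q$, with $q$ so large
that the finite set $\Bran(\alpha)$ lies in $E(\F_q)$. Let $F$ be the
$q$-power Frobenius of $E$, and put
$$
\varphi(P)=P-F(P),\qquad h=\pi\circ\varphi\circ\alpha\colon Y\to\PP^1.
$$
By definition, $\varphi$ sends $E(\F_q)$ to $O$. A nonzero invariant
differential $\omega$ on $E$ has no zeros, and its pull-back is additive
in the endomorphism \cite[Theorem III.5.2]{Si}. Thus
$\varphi^*\omega=\omega-F^*\omega=\omega$, and $\varphi$ is \'etale.
Consequently, for all $y\in Y$,
$$
e_y(h)=e_y(\alpha)\cdot e_{\varphi(\alpha(y))}(\pi).
$$
If $e_y(\alpha)=2$, then $\varphi(\alpha(y))=O$, where $\pi$ is
unramified; so $e_y(h)=2$ and $h(y)=b_5$. If $e_y(\alpha)=1$, then
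$e_y(h)\le 2$, with equality only when $h(y)\in\{b_1,\dots,b_4\}$.
Hence $h$ is simple and $\Bran(h)\subseteq B$.
\end{proof}

\begin{coro}[Theorem~\ref{thm:main}]
If $C$ is hyperelliptic of genus $g\ge 2$, then some finite \'etale
cover of $C$ surjects onto any given projective curve $C'$.
\end{coro}

\begin{proof}
Taking disjoint unions of covers, we may assume that $C'$ is integral.
Let $X$ be its normalization. The hyperelliptic map
$\sigma\colon C\to\PP^1$ has $2g+2\ge 6$ branch points. So
Proposition~\ref{prop:five} gives a map $Y\to X$ and a simple map
$h\colon Y\to\PP^1$ with $\Bran(h)\subseteq\Bran(\sigma)$.
Lemma~\ref{lemm:lift}, applied to $h$ and $\sigma$, gives maps
$\tilde C\to Y$ and $\tilde C\to C$. The second has no branch points, so
it is \'etale, and $\tilde C\to Y\to X\to C'$ is surjective.
\end{proof}

\begin{rem}
The cover can be written down. Let $C$ be $y^2=f(x)$ with $f$ squarefree
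of degree $2g+1$, and let $u$ be a quartic factor of $f$. Take for $E$
the curve $w^2=u(x)$, with origin above $\infty$. With $t$ and $F$ as
above, put $P=(t,\sqrt{u(t)})$ and let $\xi$ be the $x$-coordinate of
$P-F(P)$. Then
$$
k(\tilde C)=k(X)\bigl(\sqrt{u(t)},\sqrt{f(\xi)}\bigr),
$$
and the \'etale map to $C$ is $(\xi,\sqrt{f(\xi)})$.
\end{rem}

\section{The case of three branch points}
\label{sect:three}

Question 1.4 of \cite{BT} asks for a uniform bound on the indices in
Belyi's theorem. Over $\overline{\Q}$ the best bound lies between $4$
and $6$ \cite{Bu}. Over $k$ we can let the Lang map descend to the line,
as is done for multiplication maps in \cite[Section 3]{BT} and, with a
translation, in \cite[Section 2.3]{Bu}.

\begin{prop}
Every curve $X$ over $k$ has a map $\beta\colon X\to\PP^1$ with
$\Bran(\beta)\subseteq\{0,1,\infty\}$ and all indices dividing $4$.
\end{prop}

\begin{proof}
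Let $E$ be $w^2=x^3-x$, now with origin at infinity, and put $\pi=x$ and
$T=(1,0)$. Choose a simple map $t\colon X\to\PP^1$, and $q$ with
$\pi^{-1}(\Bran(t))\subseteq E(\F_q)$. Since $T=-T$, the \'etale map
$\psi(P)=P-F(P)+T$ commutes with $-1$. Hence
$\pi\circ\psi=\ell\circ\pi$ for a rational function $\ell$. This
identity shows that $\ell$ is simple, that
$\Bran(\ell)\subseteq\{0,\pm1,\infty\}$, and that $\ell$ sends
$\Bran(t)$ to $1$.

Put $\beta=(\ell\circ t)^2$; its branch points lie in $\{0,1,\infty\}$.
Each index of $\beta$ is a product of three factors equal to $1$ or $2$,
coming from $t$, from $\ell$ and from squaring. The first can be $2$
only where $\ell\circ t$ takes the value $1$, and the third only where
it takes the value $0$ or $\infty$. So the product divides $4$.
\end{proof}

\begin{rem}
For curves of genus $g\ge 2$, the numbers five and four cannot be
lowered among tame maps. By Riemann--Hurwitz, a simple map of degree $d$
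with at most four branch points forces $2g-2\le -2d+4\cdot d/2=0$.
Likewise, as noted in \cite{Bu}, a tame map with at most three branch
points and indices at most $3$ forces $2g-2\le -2d+3\cdot 2d/3=0$.
\end{rem}

\end{document}
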